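\documentclass[twoside,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{qu}[equation]{Question}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\W}{\mathsf{W}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Pf}{\mathsf{Pf}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\la\!\la}
\newcommand{\rra}{\ra\!\ra}
\newcommand{\scg}[1]{{#1}^{\times}/{#1}^{\times 2}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Pfister numbers over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

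\begin{document}

\begin{abstract}
We bound, uniformly in $m$, the number of $d$-fold Pfister forms needed to express an $n$-dimensional quadratic form in $\I^d$ over the field $\cc(\!(t_1)\!)\cdots(\!(t_m)\!)$. For fixed $d$, the best bound in the literature has order $n^{d-1}$. We lower the exponent to $\frac d2+\frac32\log_2d$, and by a second argument to $\frac{2d+4}{3}$. Huang, Ofek and Reichstein left open whether the order $n^{d-1}$ is optimal. Our bounds show that it is not, for any $d\geq 8$. They do not determine the exact order of growth.

\medskip\noindent
{\sc Keywords:}
Quadratic form, Pfister form, Pfister number, symbol length, Witt ring, rigid field, divided power, Reed--Muller code

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 94B05
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the number of Pfister forms that it takes to write down a quadratic form of given dimension in the Witt ring. Let $K$ be a field of characteristic different from $2$ and let $\I^dK$ be the $d$th power of the fundamental ideal of its Witt ring $\W K$. For a quadratic form $\vf$ with class in $\I^dK$, the \emph{Pfister number} $\Pf_d(\vf)$ is the least $s$ such that $\vf$ is Witt equivalent to a sum of $s$ forms, each of which is a $d$-fold Pfister form up to sign. Brosnan, Reichstein and Vistoli \cite{BRV10} showed that $\Pf_3(\vf)$ can be exponential in the dimension of $\vf$.

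Parimala, Suresh and Tignol \cite{PST09} began the study of Pfister numbers over the fields $K_m=\cc(\!(t_1)\!)\cdots(\!(t_m)\!)$. As in \cite{HOR26}, we put
$$\Pf_d(n)=\sup\{\Pf_d(\vf)\mid m\in\nat,\ \vf\in\I^dK_m,\ \dim(\vf)\leq n\}\,.$$
For $d\leq 2$ this function is linear in $n$, by \cite{PST09}. Raczek \cite[Theorem~1.13]{Rac13} proved that $\Pf_3(n)\leq n^2/8$, and Lorenz \cite[Theorem~7.6]{Lor23} proved that $\Pf_d(n)=O(n^{d-1})$ for every fixed $d\geq 3$. In the other direction, Huang, Ofek and Reichstein \cite[Theorem~1.2]{HOR26} obtained a lower bound of order $n^2/\log n$ for every $d\geq 3$. They raise the following problem in \cite[Section~5]{HOR26}.

\begin{qu}\label{Q}
For fixed $d$, how fast does $\Pf_d(n)$ grow with $n$? Is the upper bound of order $n^{d-1}$ optimal?
\end{qu}

We show in Theorem~\ref{main} that, for $d\geq 2$, $n\geq 1$ and $t=\lfloor\log_2(d-1)\rfloor$,
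$$\Pf_d(n)\leq 2d(3d)^t\,n^{(d+3t)/2}\qquad\mbox{and}\qquad \Pf_d(n)\leq 2\,n^{\lfloor(2d+4)/3\rfloor}\,.$$
The first bound asymptotically halves the known exponent. The second one is better for moderate $d$, and it gives a negative answer to the second part of Question~\ref{Q} for all $d\geq 8$. We do not settle the first part: a gap to the lower bound remains, and for $d\leq 7$ we do not improve the exponent $d-1$.

In Section 2, we recall from \cite{PST09} and \cite{HOR26} how the problem translates to the group algebra of an $\ff$-vector space. There, a form lies in $\I^d$ exactly when every polynomial function of degree less than $d$ sums to zero over its diagonal entries.

Section 3 exploits the fact that the functions on $n$ points form a space of dimension $n$, however many monomials there are. Interpolation in degree $2$ then leads to the second bound.

In Section 4, we attach to each binary Pfister form a sequence of elements that serve as its divided powers. The $l$th of them is a sum of at most $m^{\lfloor l/2\rfloor}$ Pfister forms of fold $l$. It is built from elementary symmetric functions of $2$-fold Pfister forms, as are the divided power operations in \cite{Kah00} and \cite{Gar20}. Modulo $\I^{l+1}$, it amounts to the standard partition of a complete $l$-uniform hypergraph into complete $l$-partite ones, see \cite{Alo86}. This already bounds the symbol length. For Pfister numbers one needs identities in the Witt ring itself, and we provide one in Proposition~\ref{split}.

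In Section 5, we combine this identity with interpolation. This replaces a vanishing condition in degree $k$ by polynomially many conditions in degree at most $k/2$, a pattern familiar from depth reduction for arithmetic circuits \cite{Hya79}. Section 6 states the consequences for quadratic forms and for Reed--Muller codes.

\section{Witt rings and polynomial functions}

For quadratic forms we refer to \cite{Lam05}. We let $\nat$ contain $0$.

Let $V$ be an $\ff$-vector space, $R=\ff[V]$ its group algebra and $J$ the augmentation ideal of $R$. The basis element of $R$ given by $v\in V$ is written $[v]$, so that $[u][v]=[u+v]$. An element of $R$ is written as $f=\sum_v f(v)[v]$. Its \emph{support} is the set of those $v$ with $f(v)=1$, and $|f|$ denotes the cardinality of the support. For $u_1,\dots,u_d\in V$ we put
$$\lla u_1,\dots,u_d\rra=(1+[u_1])\cdots(1+[u_d])\,.$$
For $u,v\in V$ we have
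\begin{equation}\label{rules}
\lla v,v\rra=0\qquad\mbox{and}\qquad\lla u+v\rra=\lla u\rra+\lla v\rra+\lla u,v\rra=\lla u\rra+[u]\lla v\rra\,.
\end{equation}

If $-1$ is a square in $K$, then mapping each square class to the corresponding $1$-dimensional form defines a surjective ring homomorphism $\ff[\scg{K}]\to\W K$. It maps the augmentation ideal onto $\I K$.

\begin{thm}[Springer]\label{Springer}
For $m\in\nat$, the map $\ff[\scg{K_m}]\to\W K_m$ is an isomorphism.
\end{thm}
\begin{proof}
See \cite[\S2]{PST09}.
\end{proof}

For $d\in\nat$ and $f\in R$, let $\p_d(f)$ be the least number of elements of the shape $[u]\lla u_1,\dots,u_d\rra$ having sum $f$. We put $\p_d(f)=\infty$ if there is no such expression. For $f,g\in R$ and $d,e\in\nat$, we clearly have $\p_d(f+g)\leq\p_d(f)+\p_d(g)$, and
$$\p_{d+e}(fg)\leq \p_d(f)\,\p_e(g)$$
whenever both factors on the right are finite. We use these inequalities without further mention.

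\begin{prop}\label{low}
Let $d\in\{1,2\}$ and $f\in J^d$. Then $\p_d(f)\leq|f|$.
\end{prop}
\begin{proof}
This is well known, cf.~\cite{PST09}. Let $v_1,\dots,v_n$ be the elements of the support of $f$. As $f\in J$, the number $n$ is even, so $f=\sum_i\lla v_i\rra$. This covers the case $d=1$. The linear map $R\to V$, $[v]\mapsto v$ vanishes on $J^2$. Hence, if $d=2$, the partial sums $u_i=v_1+\dots+v_i$ satisfy $u_0=u_n=0$. By \eqref{rules}, we have $\lla v_i\rra=\lla u_{i-1}\rra+\lla u_i\rra+\lla u_{i-1},v_i\rra$. Summation gives $f=\sum_i\lla u_{i-1},v_i\rra$.
\end{proof}

From here to the end of Section 5, we take $V=\ff^m$ with $m\geq 1$. Let $e_1,\dots,e_m$ be the standard basis, let $v_1,\dots,v_m$ now denote the coordinates of $v\in V$, and put $x_q=\lla e_q\rra$. For $I\subseteq\{1,\dots,m\}$, put $v_I=\prod_{q\in I}v_q$ and $x_I=\prod_{q\in I}x_q$. Then
\begin{equation}\label{expand}
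[v]=\prod_{q=1}^m(1+v_qx_q)=\sum_Iv_Ix_I\,.
\end{equation}
We say that a map $P$ from $V$ to $\ff$ or to $R$ has \emph{degree at most $e$} if it is given by $P(v)=\sum_{|I|\leq e}v_Ic_I$ with constants $c_I$. If $P$ and $P'$ have degree at most $e$ and $e'$, then $PP'$ has degree at most $e+e'$.

The next statement goes back to Berman \cite{Ber67}.

\begin{prop}\label{moments}
Let $d\in\nat$ and $f\in R$. Then $f\in J^d$ if and only if $\sum_vf(v)P(v)=0$ for every map $P:V\to\ff$ of degree less than $d$. In this case the same holds for maps $P:V\to R$ of degree less than $d$.
\end{prop}
\begin{proof}
By \eqref{expand}, the $2^m$ elements $x_I$ span $R$, so they form a basis, and $J$ is generated by $x_1,\dots,x_m$. As $x_q^2=0$ for all $q$, the ideal $J^d$ is spanned by the $x_I$ with $|I|\geq d$. The coefficient of $x_I$ in $f$ is $\sum_vf(v)v_I$. This yields both assertions.
\end{proof}

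\begin{cor}\label{operations}
Let $d\in\nat$ and $f\in J^d$.
\begin{enumerate}[$(a)$]
\item If $P:V\to\ff$ has degree at most $e$, where $e\leq d$, then $\sum_vf(v)P(v)[v]\in J^{d-e}$.
\item If $A:V\to V$ is linear, then $\sum_vf(v)[Av]\in J^d$.
\end{enumerate}
In both cases, the support of the new element has cardinality at most $|f|$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{moments}, noting for $(b)$ that composition with $A$ does not raise degrees.
\end{proof}

We will apply $(b)$ to the projections
$$v^{<q}=\sum_{i<q}v_ie_i\,,\qquad v^{>q}=\sum_{i>q}v_ie_i\,,\qquad v^{p,q}=\sum_{p<i<q}v_ie_i\,.$$
For $f\in R$, we write $f^{<q}=\sum_vf(v)[v^{<q}]$ and $f^{>q}=\sum_vf(v)[v^{>q}]$.

\section{Interpolation on the support}

The following lemma produces elements of a prescribed power of $J$ without leaving a given set of vectors.

\begin{lem}\label{interpol}
Let $S\subseteq V$ and $e\in\nat$. There exist maps $L_b:V\to\ff$ of degree at most $e$, indexed by $b\in S$, such that for every $s\in S$ the element
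$$r_s=[s]+\sum_{b\in S}L_b(s)[b]$$
lies in $J^{e+1}$.
\end{lem}
\begin{proof}
Let $\mathcal P$ be the space of maps $V\to\ff$ of degree at most $e$. For $s\in S$, let $\varepsilon_s:\mathcal P\to\ff$ be the evaluation at $s$. Choose $B\subseteq S$ such that $(\varepsilon_b)_{b\in B}$ is a basis of the span of $\{\varepsilon_s\mid s\in S\}$. By linear independence, for $b\in B$ there exists $L_b\in\mathcal P$ which takes the value $1$ at $b$ and vanishes on the rest of $B$. Put $L_b=0$ for $b\in S\smallsetminus B$.

Let $s\in S$ and write $\varepsilon_s=\sum_{b\in B}c_b\varepsilon_b$. Evaluation at $L_b$ shows that $c_b=L_b(s)$. Hence $P(s)+\sum_{b\in S}L_b(s)P(b)=0$ for all $P\in\mathcal P$, and Proposition~\ref{moments} applies.
\end{proof}

\begin{thm}\label{twothirds}
Let $d,n\geq 1$ and let $f\in J^d$ with $|f|\leq n$. Then
$$\p_d(f)\leq m^{\lfloor d/3\rfloor}\,n^{\lceil d/3\rceil+1}\,.$$
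\end{thm}
\begin{proof}
Let $S$ be the support of $f$. Take $L_b$ and $r_s$ as in Lemma~\ref{interpol} with $e=2$. For $0\leq p<q\leq m$, we define a map $\theta_{p,q}:V\to R$ of degree at most $3$ by
$$\theta_{p,q}(v)=x_q\sum_{b\in S}L_b(v)(v_q+b_q)[b^{p,q}]\,.$$
Let $s\in S$. The map $v\mapsto s_q+v_q$ has degree at most $1$ and vanishes at $s$. Applying Corollary~\ref{operations}~$(a)$ to this map and to $r_s\in J^3$, we find that $\sum_bL_b(s)(s_q+b_q)[b]\in J^2$. Now Corollary~\ref{operations}~$(b)$ and Proposition~\ref{low} give
\begin{equation}\label{thetacost}
\p_3(\theta_{p,q}(s))\leq n\,.
\end{equation}

Let $0\leq p\leq m$ and $b\in S$. Changing $s^{>p}$ into $b^{>p}$ one coordinate at a time, from left to right, we get
$$[s^{>p}]=[b^{>p}]+\sum_{q>p}(s_q+b_q)\,x_q\,[b^{p,q}]\,[s^{>q}]\,.$$
We multiply by $L_b(s)$ and sum over $b$. Since $r_s\in J$, we have $\sum_bL_b(s)=1$, and therefore
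\begin{equation}\label{taylor}
[s^{>p}]=\sum_{b\in S}L_b(s)[b^{>p}]+\sum_{q>p}\theta_{p,q}(s)[s^{>q}]\,.
\end{equation}

For $j\in\nat$, let $C_j$ be the set of sequences $\mathbf q=(q_0,\dots,q_j)$ of integers with $0=q_0<q_1<\dots<q_j\leq m$. For $\mathbf q\in C_j$, the map $\Theta_{\mathbf q}=\theta_{q_0,q_1}\cdots\theta_{q_{j-1},q_j}$ has degree at most $3j$. We claim that there is a map $Q_j:V\to R$ of degree less than $3j$ such that
\begin{equation}\label{iterated}
[s]=Q_j(s)+\sum_{\mathbf q\in C_j}\Theta_{\mathbf q}(s)[s^{>q_j}]\qquad\mbox{for all }s\in S\,.
\end{equation}
For $j=0$ this holds with $Q_0=0$. To pass from $j$ to $j+1$, we substitute \eqref{taylor} with $p=q_j$ and add to $Q_j$ the maps $\Theta_{\mathbf q}\sum_bL_b[b^{>q_j}]$, which have degree at most $3j+2$.

Write $d=3j+e$ with $e\in\{0,1,2\}$. If $e>0$, then Lemma~\ref{interpol} provides maps $L'_b$ of degree less than $e$ such that $r'_s=[s]+\sum_bL_b'(s)[b]\in J^e$ for all $s\in S$. If $e=0$, put $L_b'=0$ and $r'_s=[s]$. In both cases, the maps $\Theta_{\mathbf q}\sum_bL'_b[b^{>q_j}]$ have degree less than $d$. Hence \eqref{iterated} yields a map $Q:V\to R$ of degree less than $d$ with
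$$[s]=Q(s)+\sum_{\mathbf q\in C_j}\Theta_{\mathbf q}(s)\,(r'_s)^{>q_j}\qquad\mbox{for all }s\in S\,.$$
By Proposition~\ref{moments}, we have $\sum_{s\in S}Q(s)=0$. Thus
$$f=\sum_{s\in S}\sum_{\mathbf q\in C_j}\Theta_{\mathbf q}(s)\,(r'_s)^{>q_j}\,.$$
This sum has at most $nm^j$ terms. By \eqref{thetacost}, we have $\p_{3j}(\Theta_{\mathbf q}(s))\leq n^j$. Finally, $\p_e((r'_s)^{>q_j})$ equals $1$ if $e=0$, and otherwise it is at most $n$, by Corollary~\ref{operations} and Proposition~\ref{low}.
\end{proof}

\section{Divided powers of binary forms}

For $v\in V$ and $t\in\nat$, we define
$$\Psi_{2t}(v)=\sum_{q_1<\dots<q_t}\ \prod_{h=1}^tv_{q_h}\lla v^{<q_h},e_{q_h}\rra\qquad\mbox{and}\qquad\Psi_{2t+1}(v)=\lla v\rra\Psi_{2t}(v)\,.$$
In particular $\Psi_0(v)=1$ and $\Psi_1(v)=\lla v\rra$, and $\Psi_l(0)=0$ for $l>0$. We put $\Psi_l=0$ for $l<0$. By definition, for $l\in\nat$ we have
\begin{equation}\label{psicost}
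\p_l(\Psi_l(v))\leq m^{\lfloor l/2\rfloor}\,.
\end{equation}
One may think of $[v]$ as an exponential and of $\Psi_l(v)$ as $([v]-1)^l/l!$. All that we need of this analogy is the following recurrence.

\begin{lem}\label{recurrence}
Let $v\in V$ and $1\leq q\leq m$ with $v_q=0$. Then, for all $l\in\nat$,
$$\Psi_l(v+e_q)=\Psi_l(v)+x_q\big(\Psi_{l-1}(v)+l\,\Psi_l(v)\big)\,.$$
\end{lem}
\begin{proof}
Suppose first that $v=v^{<q}$. Separating the terms with $q_t=q$, we obtain
$$\Psi_{2t}(v+e_q)=\Psi_{2t}(v)+\lla v\rra x_q\Psi_{2t-2}(v)=\Psi_{2t}(v)+x_q\Psi_{2t-1}(v)\,.$$
We multiply by $\lla v+e_q\rra=\lla v\rra+x_q+\lla v\rra x_q$. This element annihilates $\lla v\rra x_q$, by \eqref{rules}. Hence
$$\Psi_{2t+1}(v+e_q)=\Psi_{2t+1}(v)+x_q\big(\Psi_{2t}(v)+\Psi_{2t+1}(v)\big)\,.$$
This proves the formula when $v=v^{<q}$.

Let $N$ be the $R$-linear endomorphism of $R^{\nat}$ given by $(Ny)_l=y_{l-1}+l\,y_l$, where $y_{-1}=0$. Write $\Psi(v)=(\Psi_l(v))_{l\in\nat}$. Building up an arbitrary $v\in V$ from left to right, we deduce from the special case that
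$$\Psi(v)=(1+v_mx_mN)\cdots(1+v_1x_1N)\,\Psi(0)\,.$$
The factors in this product commute. Hence $\Psi(v+e_q)=(1+x_qN)\Psi(v)$ whenever $v_q=0$.
\end{proof}

Modulo the next power of $J$, this is enough to decompose any element of $J^d$.

\begin{prop}\label{symbols}
Let $d\in\nat$ and $f\in J^d$. Then $f\equiv\sum_vf(v)\Psi_d(v)\bmod J^{d+1}$.
\end{prop}
\begin{proof}
Put $\sigma_l(v)=\sum_{|I|=l}v_Ix_I$. If $v_q=0$, then $\sigma_l(v+e_q)=\sigma_l(v)+x_q\sigma_{l-1}(v)$. As $x_q\Psi_l(v)\in J^{l+1}$, Lemma~\ref{recurrence} and induction on the number of nonzero coordinates of $v$ show that $\Psi_l(v)\equiv\sigma_l(v)\bmod J^{l+1}$ for all $l$. By \eqref{expand} and Proposition~\ref{moments}, we have $f\equiv\sum_vf(v)\sigma_d(v)\bmod J^{d+1}$.
\end{proof}

To obtain equalities rather than congruences, we replace the homogeneous parts $\sigma_k(v)$ of $[v]$ by truncated combinations of the $\Psi_l(v)$. For $l\in\nat$, write
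$$(X)_l=X(X+1)\cdots(X+l-1)=\sum_kc(l,k)X^k\quad\mbox{in }\ff[X]\,,$$
so that the $c(l,k)$ are the Stirling numbers of the first kind modulo $2$. For $k\in\nat$ and $D\geq1$, let $\pi_{k,D}:R\to R$ be the $\ff$-linear map given by
$$\pi_{k,D}([v])=\sum_{l<D}c(l,k)\Psi_l(v)\,.$$
Thus $\pi_{k,D}([v])$ is the coefficient of $X^k$ in $\sum_{l<D}(X)_l\Psi_l(v)$.

\begin{lem}\label{pi}
Let $D\geq 1$ and $f\in R$.
\begin{enumerate}[$(a)$]
\item If $D\geq 2$, then $f=\sum_{k<D}\pi_{k,D}(f)$.
\item If $f\in J$, then $\pi_{0,D}(f)=0$.
\item If $f\in J^2$, then $\pi_{1,2}(f)=f$, and $\pi_{1,D}(f)=0$ for $D\neq 2$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ At $X=1$, the polynomial $(X)_l$ takes the value $1$ for $l\leq 1$ and the value $0$ for $l\geq 2$. Hence $\sum_{k<D}\pi_{k,D}([v])=1+\lla v\rra=[v]$.

$(b)$ We have $\pi_{0,D}([v])=1$ for all $v\in V$.

$(c)$ We have $\pi_{1,1}=0$ and $\pi_{1,2}([v])=1+[v]$, which settles the cases $D\leq 2$. Let $D\geq 3$. As $X^2$ divides $(X)_l$ for $l\geq 3$, we have $\pi_{1,D}([v])=\Psi_1(v)+\Psi_2(v)$. By Lemma~\ref{recurrence}, this sum changes by $x_q$ when the $q$th coordinate of $v$ changes from $0$ to $1$. So it equals $\sum_qv_qx_q$, and Proposition~\ref{moments} gives $\pi_{1,D}(f)=0$.
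\end{proof}

Given $i,j\in\nat$ and $D\geq 1$, let $\Pi_{i,j,D}:R\times R\to R$ be the $\ff$-bilinear map with
$$\Pi_{i,j,D}([a],[b])=\sum_{l+l'<D-1}c(l,i)\,c(l',j)\,\Psi_l(a)\Psi_{l'}(b)\,.$$
Collecting terms, we find for $g\in R$ and $a,b\in V$ that
\begin{equation}\label{collect}
\begin{aligned}
\Pi_{i,j,D}(g,[b])&=\sum_{l<D-1}c(l,j)\,\Psi_{l}(b)\,\pi_{i,D-1-l}(g)\,,\\
\Pi_{i,j,D}([a],g)&=\sum_{l<D-1}c(l,i)\,\Psi_l(a)\,\pi_{j,D-1-l}(g)\,.
\end{aligned}
\end{equation}

Sorting monomials by their $(i+1)$th variable gives the identity $\sigma_{i+j+1}(v)=\sum_qv_qx_q\sigma_i(v^{<q})\sigma_j(v^{>q})$. Its truncated version holds up to an error that is a short sum of $D$-fold Pfister forms.

\begin{prop}\label{split}
Let $i,j\in\nat$, $k=i+j+1$, $D\geq 1$ and $v\in V$. Then
$$\pi_{k,D}([v])=\sum_{q=1}^mv_qx_q\,\Pi_{i,j,D}([v^{<q}],[v^{>q}])+\rho(v)$$
for an element $\rho(v)\in R$ with $\p_D(\rho(v))\leq D\,m^{D/2}$.
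\end{prop}
\begin{proof}
For $0\leq q\leq m$, consider in $R[X,Y]$ the polynomial
$$H_q=\sum_{l+l'<D}(X)_l(Y)_{l'}\,\Psi_l(v^{<q+1})\Psi_{l'}(v^{>q})\,.$$
Then $H_0=\sum_{l<D}(Y)_l\Psi_l(v)$ and $H_m\in R[X]$. For $1\leq q\leq m$, put
$$M_q(l,l')=(X)_l(Y)_{l'}\,\Psi_l(v^{<q})\Psi_{l'}(v^{>q})\,,$$
and let $G_q$ and $G'_q$ be the sums of the $M_q(l,l')$ over $l+l'<D-1$ and over $l+l'=D-1$, respectively.

If $v_q=0$, then $H_q=H_{q-1}$. Suppose that $v_q=1$. Then $v^{<q+1}=v^{<q}+e_q$, and we expand $H_q$ by Lemma~\ref{recurrence}. Shifting the index in the terms with $\Psi_{l-1}$ and using that $(X)_{l+1}+l\,(X)_l=X\,(X)_l$, we obtain
$$H_q=G_q+G_q'+x_q\Big(XG_q+\sum_{l+l'=D-1}l\,M_q(l,l')\Big)\,.$$
In the same way, as $v^{>q-1}=v^{>q}+e_q$, we obtain
$$H_{q-1}=G_q+G_q'+x_q\Big(YG_q+\sum_{l+l'=D-1}l'M_q(l,l')\Big)\,.$$
Adding these two equations and summing over $q$ gives
\begin{equation}\label{telescope}
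H_0+H_m=\sum_{q=1}^mv_qx_q\big((X+Y)G_q+(D-1)G'_q\big)\,.
\end{equation}

Let $\lambda:R[X,Y]\to R$ be the $R$-linear map that adds up the coefficients of the monomials $X^hY^{k-h}$ with $0\leq h\leq i$. Since $i<k$, we have $\lambda(H_m)=0$. Furthermore $\lambda(H_0)=\pi_{k,D}([v])$. For $G\in R[X,Y]$, the coefficient of $X^hY^{k-1-h}$ in $G$ contributes to $\lambda((X+Y)G)$ twice if $h<i$, once if $h=i$, and not at all if $h>i$. Hence $\lambda((X+Y)G_q)$ is the coefficient of $X^iY^j$ in $G_q$, which is $\Pi_{i,j,D}([v^{<q}],[v^{>q}])$. Applying $\lambda$ to \eqref{telescope}, we thus get the stated formula with
$$\rho(v)=(D-1)\sum_{q=1}^mv_qx_q\lambda(G'_q)\,.$$

If $D$ is odd, then $\rho(v)=0$. Let $D$ be even. Then $\rho(v)$ is a sum of at most $Dm$ elements $x_q\Psi_l(v^{<q})\Psi_{l'}(v^{>q})$ with $l+l'=D-1$. Here $\lfloor l/2\rfloor+\lfloor l'/2\rfloor=D/2-1$, and the bound follows from \eqref{psicost}.
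\end{proof}

\section{Halving the degree}

We now sum the identity of Proposition~\ref{split} over the support of an element of $J^{k+1}$. Interpolation allows us to regroup the result so that, in each product, one factor is some $\Psi_l(v)$. Only the other factor has to be treated recursively, and it involves at most half the degree.

\begin{prop}\label{halving}
Let $d\geq 2$ and $n\geq m$, and put $\kappa=3dn\sqrt m$. Let $k\geq 1$ and $f\in J^{k+1}$ with $|f|\leq n$. Then, for $1\leq D\leq d$, we have
$$\p_D(\pi_{k,D}(f))\leq\frac nm\,\kappa^{\lfloor\log_2k\rfloor}\,m^{D/2}\,.$$
\end{prop}
\begin{proof}
We argue by induction on $k$, for all $f$ and $D$ at once. The case $k=1$ follows from Lemma~\ref{pi}~$(c)$ and Proposition~\ref{low}.

Let $k\geq 2$. Put $i=\lfloor k/2\rfloor$ and $j=k-1-i$, so that $0\leq j\leq i<k$. Put further
$$B=\frac nm\,\kappa^{\lfloor\log_2k\rfloor-1}\geq 1\,.$$
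Let $h\in\{i,j\}$, $g\in J^{h+1}$ with $|g|\leq n$, and $1\leq E\leq d$. Then $\p_E(\pi_{h,E}(g))\leq Bm^{E/2}$. Indeed, this holds by Lemma~\ref{pi}~$(b)$ if $h=0$, and otherwise by the induction hypothesis, because $\lfloor\log_2h\rfloor\leq\lfloor\log_2k\rfloor-1$. Abbreviate $\Pi=\Pi_{i,j,D}$. By \eqref{collect} and \eqref{psicost}, we conclude for $a,b\in V$ and $g\in R$ with $|g|\leq n$ that
\begin{equation}\label{onesided}
\begin{aligned}
\p_{D-1}(\Pi(g,[b]))&\leq dB\,m^{(D-1)/2}\qquad\mbox{if }g\in J^{i+1}\,,\\
\p_{D-1}(\Pi([a],g))&\leq dB\,m^{(D-1)/2}\qquad\mbox{if }g\in J^{j+1}\,.
\end{aligned}
\end{equation}

Let $S$ be the support of $f$. By Proposition~\ref{split}, we have
\begin{equation}\label{summed}
\pi_{k,D}(f)=\sum_{q=1}^mx_qW_q+\sum_{s\in S}\rho(s)\,,\quad\mbox{where }W_q=\sum_{s\in S}s_q\,\Pi([s^{<q}],[s^{>q}])\,.
\end{equation}
We apply Lemma~\ref{interpol} to $S$ with $e=i$. This gives maps $L_b$ of degree at most $i$ and elements $r_s\in J^{i+1}$ with support in $S$. Fix $q\in\{1,\dots,m\}$, and for $b\in S$ put
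$$g_b=\sum_{s\in S}s_qL_b(s)[s]\,.$$
The map $v\mapsto v_qL_b(v)$ has degree at most $i+1$, and $f\in J^{k+1}$. Hence Corollary~\ref{operations}~$(a)$ shows that $g_b\in J^{k-i}=J^{j+1}$. In the first argument of $\Pi$, we substitute $[s^{<q}]=r_s^{<q}+\sum_bL_b(s)[b^{<q}]$. After exchanging the two summations, this yields
$$W_q=\sum_{s\in S}s_q\,\Pi(r_s^{<q},[s^{>q}])+\sum_{b\in S}\Pi([b^{<q}],g_b^{>q})\,.$$
By Corollary~\ref{operations}~$(b)$, we have $r_s^{<q}\in J^{i+1}$ and $g_b^{>q}\in J^{j+1}$, and their supports have cardinality at most $n$. So \eqref{onesided} applies to each of these at most $2n$ terms, whence
$$\p_{D-1}(W_q)\leq 2ndB\,m^{(D-1)/2}\,.$$
Inserting this into \eqref{summed} and using that $B\sqrt m\geq 1$, we arrive at
$$\p_D(\pi_{k,D}(f))\leq 2ndB\,m^{(D+1)/2}+nd\,m^{D/2}\leq\kappa B\,m^{D/2}\,,$$
which is the desired bound.
\end{proof}

\begin{thm}\label{half}
Let $d\geq 2$, $t=\lfloor\log_2(d-1)\rfloor$ and $n\geq m$. Let $f\in J^d$ with $|f|\leq n$. Then
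$$\p_d(f)\leq d(3d)^t\,n^{t+1}\,m^{(d+t)/2-1}\,.$$
\end{thm}
\begin{proof}
By Lemma~\ref{pi}~$(a)$ and $(b)$, we have $f=\sum_{k=1}^{d-1}\pi_{k,d}(f)$. For $1\leq k\leq d-1$, we have $f\in J^{k+1}$ and $\lfloor\log_2k\rfloor\leq t$. Hence Proposition~\ref{halving} gives $\p_d(f)\leq d\,\frac nm\,(3dn\sqrt m)^t\,m^{d/2}$.
\end{proof}

\section{Pfister numbers and Reed--Muller codes}

It remains to remove the dependence on the ambient space. Throughout this section, let $d\geq 2$, $n\geq 1$ and $t=\lfloor\log_2(d-1)\rfloor$, and put
$$\beta_d(n)=\min\big\{\,d(3d)^t\,n^{(d+3t)/2},\ n^{\lfloor(2d+4)/3\rfloor}\,\big\}\,.$$

\begin{prop}\label{uniform}
Let $G$ be any $\ff$-vector space and let $J_G$ be the augmentation ideal of $\ff[G]$. Let $f\in J_G^d$ with $|f|\leq n$. Then $\p_d(f)\leq\beta_d(n)$. Moreover, $f$ is congruent modulo $J_G^{d+1}$ to a sum of at most $n^{\lfloor d/2\rfloor+1}$ elements $\lla u_1,\dots,u_d\rra$.
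\end{prop}
\begin{proof}
Let $V$ be the span of the support of $f$ and $m$ its dimension, so that $m\leq n$. Let $J$ be the augmentation ideal of $\ff[V]$. A linear retraction $G\to V$ induces a ring homomorphism $\ff[G]\to\ff[V]$ which fixes $f$ and maps $J_G$ into $J$. Hence $f\in J^d$. If $m=0$, then $f=0$. Otherwise we identify $V$ with $\ff^m$. The first assertion follows from Theorems~\ref{half} and~\ref{twothirds}, since $\lfloor d/3\rfloor+\lceil d/3\rceil+1=\lfloor(2d+4)/3\rfloor$. The second one follows from Proposition~\ref{symbols} and the definition of $\Psi_d$.
\end{proof}

\begin{thm}\label{main}
Let $K$ be a field of characteristic different from $2$ in which $-1$ is a square and for which $\ff[\scg{K}]\to\W K$ is an isomorphism. Let $\vf\in\I^dK$ be a quadratic form of dimension at most $n$. Then $\Pf_d(\vf)\leq 2\beta_d(n)$, and $\vf$ is congruent modulo $\I^{d+1}K$ to a sum of at most $n^{\lfloor d/2\rfloor+1}$ Pfister forms of fold $d$. In particular,
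$$\Pf_d(n)\leq 2d(3d)^t\,n^{(d+3t)/2}\qquad\mbox{and}\qquad\Pf_d(n)\leq 2\,n^{\lfloor(2d+4)/3\rfloor}\,.$$
\end{thm}
\begin{proof}
Put $G=\scg{K}$. The isomorphism identifies $J_G^e$ with $\I^eK$ for all $e\in\nat$, and the elements $\lla u_1,\dots,u_d\rra$ with the classes of $d$-fold Pfister forms. A diagonalization of $\vf$ shows that its class corresponds to an element $f\in J_G^d$ with $|f|\leq n$. By \eqref{rules}, we have
$$[u]\lla u_1,\dots,u_d\rra=\lla u+u_1,u_2,\dots,u_d\rra+\lla u,u_2,\dots,u_d\rra\,.$$
Hence $\Pf_d(\vf)\leq 2\,\p_d(f)$, and Proposition~\ref{uniform} applies. By Theorem~\ref{Springer}, the fields $K_m$ satisfy the hypotheses.
\end{proof}

The next statement answers the second part of Question~\ref{Q} for $d\geq 8$.

\begin{cor}
For every $d\geq 8$ and $n\geq 1$, we have $\Pf_d(n)\leq 2n^{d-2}$. Furthermore,
$$\limsup_{d\to\infty}\ \limsup_{n\to\infty}\ \frac{\log\Pf_d(n)}{d\log n}\leq\frac12\,.$$
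\end{cor}
\begin{proof}
For $d\geq 8$ we have $(2d+4)/3<d-1$, and $t/d$ tends to $0$ as $d\to\infty$. So both claims follow from Theorem~\ref{main}.
\end{proof}

Through the dictionary of \cite{HOR26}, the same bounds apply to codes.

\begin{cor}
Let $m\geq d$. In the binary Reed--Muller code of length $2^m$ and order $m-d$, every word of weight at most $n$ is a sum of at most $\beta_d(n)$ words of the minimum weight $2^d$.
\end{cor}
\begin{proof}
By \cite{Ber67}, this code is the ideal $J^d$ of $\ff[\ff^m]$; see also \cite[Section~2]{HOR26}. An element $[u]\lla u_1,\dots,u_d\rra$ is either zero or the sum of the $2^d$ points of an affine subspace of dimension $d$. Now apply Proposition~\ref{uniform}.
\end{proof}

The exponent in the lower bound of \cite{HOR26} is $2$ for every $d\geq 3$, whereas ours grows with $d$, for Pfister numbers as well as for symbol lengths. We therefore leave the following open.

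\begin{qu}
Is there a constant $c$, independent of $d$, such that $\Pf_d(n)=O(n^c)$ for every fixed $d$?
\end{qu}

\end{document}
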